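\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\p[1]{\langle#1\rangle}
\newcommand\lh[1]{\lvert#1\rvert}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\rem{\mathbin{\mathrm{rem}}}
\newcommand\fii{\varphi}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\Ac{\mathrm{AC}^0}
\newcommand\vtc{\mathit{VTC}^0}
\newcommand\imul{\mathit{IMUL}}
\newcommand\php{\mathit{PHP}}
\newcommand\wphp{\mathit{WPHP}}
\newcommand\ucp{\mathit{UCP}}
\newcommand\idz{I\Delta_0}
\newcommand\Sig{\Sigma^B_0}
\newcommand\Z{\mathbb Z}
\newcommand\zg[1]{(\Z/#1\Z)^\times}
\newcommand\cM{\mathcal M}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\textup{\theenumi}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Iterated multiplication with limited counting}
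\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Je\v r\'abek showed that $\vtc$ proves the iterated multiplication axiom $\imul$, or equivalently, that multiplicative
groups of prime fields are cyclic. He also constructed modular powering in $\idz+\wphp(\Delta_0)$. We strengthen both
results. First, $\idz$ alone proves the recurrence for a $\Delta_0$ definition of modular powering, for all moduli.
This solves a problem of Atserias. Second, $V^0$ proves that a prime~$p$ has a primitive root whenever the counting
principle modulo~$p$ holds. Thus cyclicity is provable in a subtheory of $\vtc$ whose provably total functions are
only those of~$\Ac$. Finally, we extend the iterated multiplication theorem to all models of~$V^0$: products
$\prod_iX_i^{r_i}$ modulo a product of small numbers require counting only up to the binary length of the input.
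\end{abstract}

\section{Introduction}

This paper asks how much counting is needed to reason about long products. On the computational side, Hesse,
Allender, and Barrington~\cite{hab} gave two answers. Iterated multiplication and division of binary integers are in
uniform~$\tc$, and so they are exactly as hard as counting. Modular powering $a^r\rem m$ of unary integers is in
uniform~$\Ac$, and so it needs no counting. The theories of bounded arithmetic associated with these classes are $\vtc$
and~$V^0$, the latter being a conservative extension of~$\idz$ (see~\cite{cn}). One would like each of the two
algorithms to be provably correct in the theory that matches its complexity.

For the first algorithm, this was achieved by Je\v r\'abek~\cite{imul}: $\vtc$ proves the axiom $\imul$, which says that
every sequence of binary integers has partial products satisfying the obvious recurrence. The result has since been
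used to develop elementary analytic functions in~$\vtc$~\cite{analytic} and to verify the AKS primality test~\cite{jj}.
For the second algorithm, the question goes back to Atserias~\cite{ats}. Je\v r\'abek~\cite{imul} obtained a
well-behaved $\Delta_0$ definition of modular powering with the help of the weak pigeonhole principle $\wphp$, and left
open whether $\idz$ suffices.

The two questions are linked by the groups $\zg p$, $p$ prime. Over~$\vtc$, $\imul$ is equivalent to the cyclicity of
these groups \cite[Prop.~8.1]{imul}. In~\cite{imul}, cyclicity is derived from products of large integers, and such
products from cyclicity, within one induction that needs counting at every step. We know of no earlier proof of
cyclicity in a bounded arithmetic without exact counting. The problem was raised in \cite[Q.~4.8]{flt}, where Fermat's
little theorem is derived from pigeonhole principles over~$S^2_2$. The bounds on numbers of roots of polynomials
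in~\cite{jj} also depend on exact counting.

Since $V^0+\imul$ includes~$\vtc$, the axiom $\imul$ itself cannot be proved in any smaller extension of~$V^0$. We
improve the results of~\cite{imul} by locating more exactly where counting is needed.
\begin{itemize}
\item Modular powering is available in~$V^0$, and hence in~$\idz$, for every modulus (Theorem~\ref{thm:pow} and
Corollary~\ref{cor:idz}). This answers the question of Atserias.
\item $V^0$ proves that a prime~$p$ has a primitive root, assuming only the counting principle modulo~$p$
(Theorem~\ref{thm:prim}). This principle, for variable modulus, is Ken's uniform counting principle
$\ucp$~\cite{ken}. It does not assert the existence of any sets, and $V^0+\ucp$ cannot even prove that parity is total.
As a consequence, iterated multiplication modulo~$p$ is equivalent in this theory to iterated addition
modulo~$p-1$, for each~$p$ separately.
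\item In any model of~$V^0$ that can count within a cut~$I$, products $\prod_{i<n}X_i^{r_i}$ exist modulo any product of
small numbers, provided the input written in binary has length in~$I$ (Theorem~\ref{thm:cut}). The number of
factors $\sum_ir_i$ may lie far above~$I$. When $I$ is the whole model, this is the main theorem of~\cite{imul}. When
$I$ is the polylogarithmic cut, the counting assumption is automatic, and the statement includes modular powering.
\end{itemize}

Our construction of powering starts from Chinese remaindering of exponents, an idea of~\cite{hab}, in the form given
in \cite[\S7]{imul}. There, a power is expressed by means of $\ell$th roots for logarithmically many primes~$\ell$, and
$\wphp$ supplies primes for which these roots exist and are unique, as well as a period. We need none of these
properties. We obtain the roots by induction on the number of primes, each system of roots providing just enough powers
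to build the next one. The obstacle is that such a system is too long to be quantified by a bounded number quantifier.
However, an element has at most $\ell$ roots of degree~$\ell$, so we can name each root by its index, and all the
indices together fit in one small number.

For cyclicity, we replace the products used in~\cite{imul} with sums. The classical orthogonality relations for roots
of unity involve only geometric series, whose partial sums have a closed form. The counting principle lets us
compare two ways of evaluating a double sum. The same method bounds the orders of elements, which would normally be done
by a pigeonhole argument.

Section~\ref{sec:prelim} lists the facts we take from the literature. We construct modular powering in
Section~\ref{sec:pow}. Section~\ref{sec:sums} sets up a calculus of sums that cannot be evaluated, and
Section~\ref{sec:prim} applies it to primitive roots. The general form of iterated multiplication is proved in
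Section~\ref{sec:cut}, and Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

We use the two-sorted framework of Cook and Nguyen~\cite{cn}, with notation as in~\cite{imul}. Objects of the first sort
are \emph{small} numbers. Objects of the second sort are bounded sets, which also code sequences, functions, and
\emph{large} (binary) numbers. A $\Sig$ formula has only bounded number quantifiers. The theory~$V^0$ has
comprehension, induction, and minimization for $\Sig$ formulas, and $\vtc$ adds that every set has a counting
sequence. Functions with provably total $\Sig$ definitions may be used freely in $\Sig$ formulas.

Every model of~$\idz$ expands to a model of~$V^0$ by taking the bounded $\Delta_0$-definable sets, hence $V^0$ is
conservative over~$\idz$ \cite[\S V.1]{cn}. We use without comment the elementary number theory available in~$\idz$:
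division with remainder, B\'ezout's identity, and prime factorization. We write $\lh x$ for the binary length of~$x$,
$x\rem m$ for the least nonnegative residue, and $[n]$ for $\{0,\dots,n-1\}$.

A number is \emph{short} if it is at most $\lh w^c$ for some small~$w$ and standard~$c$. A sum or product is short if
its number of terms is. The short numbers of a model of~$V^0$, with the sets of short length, form its
\emph{polylogarithmic cut}. We rely on the following results.

\begin{Thm}[see \cite{imul}]\label{thm:known}\
\begin{enumerate}
\item\label{k:primes}
$\vtc$ proves that $\sum_{\ell\le x\lh x^{17}}(\lh\ell-1)\ge x$ for all $x$ above a standard constant, where $\ell$
ranges over primes.
\item\label{k:crr}
$\imul$ is provable in $\vtc$ extended by the following axiom: for every sequence of pairs $\p{\vec a,p}$, where $\vec a$
is a sequence of small numbers and $p$ a small prime, there is a sequence listing the partial products of each~$\vec a$
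modulo the corresponding~$p$.
\item\label{k:cut}
The polylogarithmic cut of a model of~$V^0$ is a model of~$\vtc$.
\item\label{k:short}
Let $c$ be a constant. There are $\Sig$ definitions of $\sum_{i<n}x_i$ and $\prod_{i<n}x_i\rem m$ for $n\le\lh w^c$ and
any $m>0$, and of $\prod_{i<n}x_i$ for positive $x_i$ with $\sum_i\lh{x_i}\le c\lh w$, such that $V^0$ proves their
totality and their defining recurrences.
\end{enumerate}
\end{Thm}

Parts \ref{k:primes}--\ref{k:cut} are contained in Theorems 3.2, 5.26, and~6.3 of~\cite{imul}. In~\ref{k:short}, sums are
due to Paris, Wilkie, and Woods~\cite{pww}, integer products to Berarducci and D'Aquino~\cite{bd}, and modular products
are \cite[Cor.~6.5, Rem.~6.6]{imul}. The usual algebraic laws for short sums and products follow by $\Sig$-induction.
We will not use the results of \cite[\S\S7--9]{imul}.

\begin{Def}
For $d>0$, let $\ucp_d$ be the following statement: for every $n$ and every set~$A$, if there is a bijection between
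$A\times[d]$ and~$[n]$, then $d\mid n$. The \emph{uniform counting principle} $\ucp$ is $\forall d>0\;\ucp_d$. We write
$\ucp(\Delta_0)$ for the first-order schema in which $A$ and the bijection are given by $\Delta_0$ formulas with
parameters.
\end{Def}

This principle was introduced by Ken~\cite{ken}; a related equipartition principle appears in Berarducci and
Intrigila~\cite{bi}. It is provable in~$\vtc$ by comparing cardinalities. Being a true $\forall\Sig$ sentence, it adds no
provably total $\Sigma^1_1$-definable functions to~$V^0$, so $V^0+\ucp$ is a proper subtheory of~$\vtc$. Ken conjectures
that it does not prove the injective pigeonhole principle; see~\cite{ken2} for a partial result.

\section{Modular exponentiation}\label{sec:pow}

We work in~$V^0$. Until Theorem~\ref{thm:pow}, let $q>1$ be a power of a prime~$p$, and put $G=\zg q$. By
Theorem~\ref{thm:known}\,\ref{k:short}, we have short products in~$G$, including powers with short positive or negative
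exponents. The one further fact we need about~$G$ is that it has few roots of unity.

\begin{Lem}\label{lem:roots}
$V^0$ proves: if $\ell\ne p$ is a short prime, and $\zeta,b\in G$ satisfy $\zeta^\ell=b^\ell=1$ and $\zeta\ne1$, then
$b=\zeta^i$ for some $i<\ell$.
\end{Lem}
\begin{proof}
We compute in $\Z/q\Z$. Put $\sigma(x)=\sum_{j<\ell}x^j$, and assume $x^\ell=1$, so that $(x-1)\sigma(x)=0$. If
$x\equiv1\pmod p$, then $\sigma(x)\equiv\ell\pmod p$ is a unit, and $x=1$. Otherwise $x-1$ is a unit, and $\sigma(x)=0$.
Thus $\sigma$ vanishes on all $\ell$th roots of unity except~$1$.

Since $\ell$ is prime, $\zeta^j\ne1$ for $0<j<\ell$. If $b$ is not a power of~$\zeta$, then also $b\zeta^i\ne1$ for all
$i<\ell$, and
\[0=\sum_{i<\ell}\sigma(b\zeta^i)=\sum_{j<\ell}b^j\sigma(\zeta^j)=\ell.\]
This contradicts $p\nmid\ell$.
\end{proof}

We aim to define $a^r$ for $r\le w$, where $w\ge q$ exceeds a suitable standard constant. Put $L=\lh w^2$. By
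Theorem~\ref{thm:known}\,\ref{k:primes}, applied to $x=2\lh w$ in the polylogarithmic cut, the sum of $\lh\ell-1$ over
primes $\ell\le L$ is at least~$2\lh w$. Omitting~$p$ decreases it by at most~$\lh w$. Let $\ell_0,\dots,\ell_{k-1}$ be
the shortest initial segment of the list of primes other than~$p$ such that $\sum_{i<k}(\lh{\ell_i}-1)\ge\lh w$. This
list is $\Sig$-definable from $p$ and~$w$ using short sums. We have $\ell_i\le L$, $k\le\lh w$, and
$\sum_{i<k}\lh{\ell_i}\le2(\lh w+\lh L)\le4\lh w$. Hence the products
\[d_j=\prod_{i<j}\ell_i\qquad(j\le k)\]
exist as small numbers, and $w<d_k\le(2w)^4$.

\begin{Def}\label{def:system}
(In $V^0$.) A \emph{root system of level $j\le k$} consists of $y\in G$ and a sequence $\p{b_i:i<j}$ of elements of~$G$
such that $b_i^{\ell_i}=y$ for all $i<j$. For $0\le r\le L^2d_j$, we write
\begin{equation}\label{eq:digits}
r=u(r)\,d_j+\sum_{i<j}u_i(r)\frac{d_j}{\ell_i},\qquad\text{where }u_i(r)=r\,(d_j/\ell_i)^{-1}\rem\ell_i.
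\end{equation}
The \emph{power function} of the system is
\begin{equation}\label{eq:phi}
\fii(r)=y^{u(r)}\prod_{i<j}b_i^{u_i(r)}.
\end{equation}
We say that the system \emph{represents} the element $\fii(1)$.
\end{Def}

The sum in~\eqref{eq:digits} is congruent to~$r$ modulo each~$\ell_i$, hence modulo~$d_j$. Thus $u(r)$ is an integer, and
$-j\le u(r)\le L^2$. All exponents in~\eqref{eq:phi} are therefore short, and $\fii$ is $\Sig$-definable from the system.
The intended system representing~$a$ is $y=a^{d_j}$, $b_i=a^{d_j/\ell_i}$. Formula~\eqref{eq:phi} and the calculation in
the next lemma come from the proof of \cite[Thm.~7.3]{imul}, where they define fractional powers of~$y$.

\begin{Lem}\label{lem:add}
$V^0$ proves: the power function of a root system of level~$j$ satisfies $\fii(0)=1$, and $\fii(r+s)=\fii(r)\fii(s)$
whenever $r+s\le L^2d_j$.
\end{Lem}
\begin{proof}
For $r=0$, all exponents vanish. In general, $u_i(r+s)=u_i(r)+u_i(s)-\varepsilon_i\ell_i$ with
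$\varepsilon_i\in\{0,1\}$, and then \eqref{eq:digits} gives $u(r+s)=u(r)+u(s)+\sum_i\varepsilon_i$. Consequently,
\[\fii(r+s)=\fii(r)\fii(s)\prod_{i<j}\bigl(yb_i^{-\ell_i}\bigr)^{\varepsilon_i}=\fii(r)\fii(s).\qedhere\]
\end{proof}

By $\Sig$-induction, it follows that
\begin{equation}\label{eq:lin}
\prod_i\fii(r_i)^{n_i}=\fii\Bigl(\sum_in_ir_i\Bigr)
\end{equation}
for short products with short exponents $n_i\ge0$, as long as all arguments of~$\fii$ are at most~$L^2d_j$. This range
extends far enough beyond~$d_j$ to accommodate one more prime.

\begin{Lem}\label{lem:step}
$V^0$ proves: if $a$ is represented by a root system of level $j<k$, then it is represented by one of level $j+1$.
\end{Lem}
\begin{proof}
Let $\fii$ be the power function of the given system, and put $d=d_{j+1}\le Ld_j$. Define
\[y'=\fii(d),\qquad b'_i=\fii(d/\ell_i)\quad(i\le j).\]
This sequence exists by comprehension, and $(b'_i)^{\ell_i}=y'$ by~\eqref{eq:lin}. So it is a root system of level~$j+1$.

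Let $1=ud+\sum_{i\le j}u_id/\ell_i$ be the expansion~\eqref{eq:digits} of~$1$ at level~$j+1$. Since $d>1$, we have
$u\le0$. Moreover, $\sum_iu_id/\ell_i\le kd\le L^2d_j$. Two applications of~\eqref{eq:lin} now give
\[\prod_{i\le j}(b'_i)^{u_i}=\fii\bigl(1+(-u)d\bigr)=a\,(y')^{-u},\]
which says that the new system represents~$a$.
\end{proof}

We cannot yet apply induction on~$j$. A root system may take about $k\lh q$ bits, so its existence is not on the face of
it a $\Sig$ property. Lemma~\ref{lem:roots} reduces the description to $O(\lh w)$ bits.

\begin{Lem}\label{lem:exist}
$V^0$ proves that every $a\in G$ is represented by a root system of level~$k$. Such a system is $\Sig$-definable from
$a$, $q$, and~$w$.
\end{Lem}
\begin{proof}
For $i<k$ and $y\in G$, let $\beta_i(y)$ be the least $x\in G$ with $x^{\ell_i}=y$, and let $\zeta_i$ be the least
$x\in G\smallsetminus\{1\}$ with $x^{\ell_i}=1$. In both cases, we take the value~$1$ if there is no such~$x$. Put
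\[b_i(y,c)=\beta_i(y)\,\zeta_i^{\fl{c/d_i}\rem\ell_i}.\]

Let $y,\p{b_i:i<j}$ be any root system. Then $b_i\beta_i(y)^{-1}$ is an $\ell_i$th root of unity. By
Lemma~\ref{lem:roots}, or trivially if $\zeta_i=1$, it equals $\zeta_i^{c_i}$ for a least $c_i<\ell_i$. The short sum
$c=\sum_{i<j}c_id_i$ satisfies $c<d_j$ and $\fl{c/d_i}\rem\ell_i=c_i$. Hence $b_i=b_i(y,c)$ for all $i<j$.

It follows that $a$ is represented at level~$j$ if and only if
\[\exists y<q\:\exists c<d_j\:\bigl(y,\p{b_i(y,c):i<j}\text{ is a root system representing }a\bigr).\]
This is a $\Sig$ formula. It holds for $j=0$ with $y=a$, since then $d_0=1$ and $\fii(r)=y^r$. By Lemma~\ref{lem:step}
and $\Sig$-induction, it holds for $j=k$. To obtain a definable system, take the least pair $\p{y,c}$ that works.
\end{proof}

\begin{Thm}\label{thm:pow}
$V^0$ proves that for all $m>0$, $a$, and~$w$, there is a sequence $\p{a_r:r\le w}$ such that $a_0=1\rem m$ and
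$a_{r+1}=aa_r\rem m$ for all $r<w$. Its elements are unique, and $a_r$ is $\Sig$-definable from $a$, $r$, and~$m$.
\end{Thm}
\begin{proof}
We may assume that $w$ exceeds $m$ and the standard constant above. For each prime $p\mid m$, let $q_p$ be the largest
power of~$p$ dividing~$m$. If $p\nmid a$, let $a_{p,r}=\fii(r)$, where $\fii$ is the power function of the system given by
Lemma~\ref{lem:exist} for $a\rem q_p$. If $p\mid a$, let $a_{p,r}$ be the short power $a^r\rem q_p$ for $r\le\lh m$, and
$0$ for $r>\lh m$; note that $a^{\lh m}\equiv0\pmod{q_p}$. In both cases, using Lemma~\ref{lem:add} in the first,
\[a_{p,0}\equiv1,\qquad a_{p,r+1}\equiv aa_{p,r}\pmod{q_p}\]
for all $r<w$. The definition of $a_{p,r}$ is $\Sig$, uniformly in~$p$.

By $\Sig$-induction on $r\le w$, there is $x<m$ such that $x\equiv a_{p,r}\pmod{q_p}$ for all primes $p\mid m$. Indeed,
$1\rem m$ works for $r=0$, and if $x$ works for~$r$, then $ax\rem m$ works for $r+1$. Such an~$x$ is unique: if
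$m\nmid z$, then $m/\gcd(m,z)$ has a prime divisor~$p$, and $q_p\nmid z$. We let $a_r$ be this~$x$, and the recurrence
follows.

Any two sequences satisfying the recurrence agree on their common domain, by induction. In particular, $a_r$ does not
depend on~$w$, and we can define it by taking $w=m+r+c$ for a large standard~$c$.
\end{proof}

The definition just given has no set parameters, so it is a $\Delta_0$ formula. Conservativity of~$V^0$ over~$\idz$
yields the following.

\begin{Cor}\label{cor:idz}
There is a $\Delta_0$ formula $\pi(a,r,m,b)$ such that $\idz$ proves, for all $m>0$,
\begin{gather*}
\exists!b\:\pi(a,r,m,b),\qquad\pi(a,0,m,1\rem m),\\
\pi(a,r,m,b)\to\pi(a,r+1,m,ab\rem m).
\end{gather*}
\end{Cor}

From now on, we use modular powers with arbitrary small exponents in $\Sig$ formulas, allowing negative exponents for
units. The identities $a^{r+s}=a^ra^s$, $(ab)^r=a^rb^r$, and $a^{rs}=(a^r)^s$ follow by induction.

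\section{Formal sums}\label{sec:sums}

We would like to repeat the proof of Lemma~\ref{lem:roots} for roots of unity of large order. Long sums cannot be
evaluated in~$V^0$, so we represent them by sets and compare the sets by bijections, in the spirit of the Grothendieck
rings of Kraj\'\i\v cek and Scanlon~\cite{ks}. In this section and the next, $p$ is a prime, $F=\Z/p\Z$ has
domain~$[p]$, and $G=F\smallsetminus\{0\}$.

\begin{Def}
(In $V^0$.) We write $\oplus$ and $\bigoplus$ for binary and indexed disjoint unions. For sets $U$ and~$V$, let
$U\sim V$ mean that there are sets $A,B$ and a bijection
\[U\oplus(A\times[p])\to V\oplus(B\times[p]).\]
When an element $a\in F$ occurs in place of a set, it stands for~$[a]$. Thus, for $f\colon X\to F$, the \emph{formal sum}
$\bigoplus_{x\in X}f(x)$ is the set $\{\p{x,i}:x\in X,\ i<f(x)\}$. The ordinary arithmetic operations inside a summand
are evaluated in~$F$.
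\end{Def}

Whenever we assert $U_t\sim V_t$ for all $t$ in a bounded range, we mean that the witnesses form a sequence indexed
by~$t$. In \ref{s:eq}--\ref{s:lin} below, the new witnesses are $\Sig$-definable from the data and the old witnesses.
These rules therefore apply to such families as well, and so does any derivation consisting of a standard number of
steps.

\begin{Lem}\label{lem:sums}
$V^0$ proves:
\begin{enumerate}
\item\label{s:eq}
The relation $\sim$ is an equivalence relation, it holds between sets that are in bijection, and it is preserved by
$\oplus$ and $\bigoplus$. In particular, formal sums may be reindexed, split, and interchanged.
\item\label{s:tel}
If $\p{s_i:i\le n}$ is a sequence in~$F$ with $s_0=0$ and $s_{i+1}=s_i+f(i)$, then $\bigoplus_{i<n}f(i)\sim s_n$.
\item\label{s:lin}
$\bigoplus_xf(x)\oplus\bigoplus_xg(x)\sim\bigoplus_x\bigl(f(x)+g(x)\bigr)$. If
$\bigoplus_{x\in X}f(x)\sim\bigoplus_{y\in Y}g(y)$ and $c\in F$, then
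$\bigoplus_{x\in X}cf(x)\sim\bigoplus_{y\in Y}cg(y)$.
\item\label{s:sound}
If $\ucp_p$ holds, and $a,b\in F$ satisfy $a\sim b$, then $a=b$.
\end{enumerate}
\end{Lem}
\begin{proof}
\ref{s:eq}: If $A,B$ witness $U\sim V$, and $A',B'$ witness $V\sim W$, then $A\oplus A'$ and $B\oplus B'$ witness
$U\sim W$ by composing the bijections. For disjoint unions, take the disjoint union of the witnesses. The rest is
immediate.

\ref{s:tel}: In this paragraph, $+$ is integer addition. We identify the formal sum with the set of pairs $\p{i,v}$ such
that $i<n$ and $s_i\le v<s_i+f(i)$. Let $C=\{i<n:s_i+f(i)\ge p\}$ be the set of positions with a carry. For $i\le n$, let
$\nu(i)$ be the least element of $C\cup\{n\}$ that is at least~$i$. Consider the map
\[\p{i,v}\mapsto\begin{cases}\p{\nu(i),v},&v<p,\\\p{\nu(i+1),v-p},&v\ge p.\end{cases}\]
Fix $c\in C\cup\{n\}$. Then $\nu^{-1}(c)$ is an interval $[i_0,c]$, on which $s_i$ is nondecreasing. The images with
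first coordinate~$c$ have second coordinates in the following consecutive intervals: $[0,s_{i_0})$, coming from the carry
at $i_0-1$ (or empty, if $i_0=0$); $[s_i,s_{i+1})$ for $i_0\le i<c$; and, if $c\in C$, $[s_c,p)$. Each value is attained
exactly once. Thus the map is a bijection onto $(C\times[p])\cup(\{n\}\times[s_n])$.

\ref{s:lin}: By~\ref{s:tel}, we have $a\oplus b\sim a+b$ and $\bigoplus_{i<c}a\sim ca$ for all $a,b,c\in F$. The first
claim follows by summing over~$x$. For the second, take $c$ disjoint copies of the given equivalence and interchange the
sums.

\ref{s:sound}: Let $[a]\oplus(A\times[p])$ be in bijection with $[b]\oplus(B\times[p])$, where $A\subseteq[n]$. Add
$([n]\smallsetminus A)\times[p]$ and $[p-b]$ to both sides. The left side is then in bijection with the interval
$[a+np+p-b]$, and the right side with $C\times[p]$ for $C=B\oplus([n]\smallsetminus A)\oplus[1]$. By~$\ucp_p$,
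$p\mid a-b$.
\end{proof}

In particular, a term can be moved across~$\sim$ by adding its negative to both sides. Theorem~\ref{thm:pow} supplies
the partial sums of a geometric series, so \ref{s:tel} gives, for all $x\in F$ and with $0^0=1$,
\begin{equation}\label{eq:geom}
\bigoplus_{j<n}x^j\sim\begin{cases}(x^n-1)/(x-1),&x\ne1,\\n\rem p,&x=1.\end{cases}
\end{equation}

\section{Primitive roots}\label{sec:prim}

If each element of~$G$ were known to have an order, $\ucp$ would give Fermat's little theorem by the usual partition into
cosets. Without $\wphp$, however, it is not clear that the powers of an element ever repeat. We show that if $G$ has no
exponent below~$p$, then enough power sums vanish to imitate the binomial expansion of $(1+t)^p$. Euler's inductive
proof of Fermat's theorem then gives a contradiction.

\begin{Lem}\label{lem:exp}
$V^0$ proves: if $p$ is a prime and $\ucp_p$ holds, there is $0<j<p$ such that $x^j=1$ for all $x\in G$.
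\end{Lem}
\begin{proof}
Assume not. For each $j=\pm1,\dots,\pm(p-1)$, let $a_j\in G$ be least such that $a_j^j\ne1$. The substitution
$x\mapsto a_jx$ shows $\bigoplus_{x\in G}x^j\sim\bigoplus_{x\in G}a_j^jx^j$, hence
$\bigoplus_{x\in G}(a_j^j-1)x^j\sim0$. Dividing by $a_j^j-1$, we obtain
\begin{equation}\label{eq:power}
\bigoplus_{x\in G}x^j\sim0\qquad(j=\pm1,\dots,\pm(p-1)).
\end{equation}
Below, summation variables range over~$F$ subject to the conditions shown. We have $\bigoplus_{u\ne1}u^j\sim-1$ for all
$0\le j<p$; this is trivial for $j=0$, and follows from~\eqref{eq:power} otherwise. For $u\ne1$,
\eqref{eq:geom} gives
\[\frac{u^h}{u-1}\sim\frac1{u-1}\oplus\bigoplus_{j<h}u^j.\]
We sum this over $u\ne1$, using \eqref{eq:power} with $j=-1$ for the first term, and get
\begin{equation}\label{eq:der}
\bigoplus_{u\ne1}\frac{u^h}{u-1}\sim-h\qquad(0<h\le p).
\end{equation}

Put $f(x)=(1+x)^p$. We claim that for every $t\in G$,
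\[\bigoplus_{x\ne t}\frac{f(x)}{x-t}\sim0.\]
For $t=-1$, this is \eqref{eq:power} with $j=p-1$. For $t\ne-1$, the substitution $1+x=(1+t)u$ turns the summand into
$(1+t)^{p-1}u^p/(u-1)$, and the claim follows from~\eqref{eq:der} with $h=p$.

Now multiply the claim by~$t$, substitute $x=tu$, and move the term for $u=0$, which is~$-1$, to the right. Writing
$H=F\smallsetminus\{0,1\}$, we obtain
\begin{equation}\label{eq:f}
\bigoplus_{u\in H}\frac{f(tu)}{u-1}\sim1\qquad(t\in G).
\end{equation}
Let $0<h<p$. Multiply \eqref{eq:f} by~$t^{-h}$, sum over $t\in G$, and reindex by $x=tu$. By \eqref{eq:power}
and~\eqref{eq:der}, whose term for $u=0$ vanishes,
\[0\sim\bigoplus_{t\in G}t^{-h}\sim\bigoplus_{x\in G}\bigoplus_{u\in H}f(x)x^{-h}\frac{u^h}{u-1}
\sim\bigoplus_{x\in G}\bigl(-hf(x)x^{-h}\bigr).\]
Since $h$ is invertible, we conclude that
\begin{equation}\label{eq:coef}
\bigoplus_{x\in G}f(x)x^{-h}\sim0\qquad(0<h<p).
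\end{equation}
This is our substitute for the divisibility of $\binom ph$ by~$p$.

Fix $t\in G$. Multiply \eqref{eq:coef} by~$t^h$, substitute $x=tu$, and sum over $0<h<p$. By~\eqref{eq:geom},
$\bigoplus_{0<h<p}u^{-h}$ is equivalent to~$-1$ for $u=1$, and to $(1-u^{1-p})/(u-1)$ for $u\in H$. Thus
\[0\sim\bigl(-f(t)\bigr)\oplus\bigoplus_{u\in H}\frac{f(tu)}{u-1}\oplus\bigoplus_{u\in H}\frac{-f(tu)u^{1-p}}{u-1}.\]
The middle term is equivalent to~$1$ by~\eqref{eq:f}. In the last term we substitute $v=u^{-1}$, which permutes~$H$.
Since $f(tu)=(tu)^pf(t^{-1}v)$, the summand becomes $t^pf(t^{-1}v)/(v-1)$. So the last term is equivalent to~$t^p$,
by \eqref{eq:f} for~$t^{-1}$. Lemma~\ref{lem:sums}\,\ref{s:sound} now yields
\[(1+t)^p=1+t^p\]
for all $t\in G$, and this also holds for $t=0$. By induction, $t^p=t$ for all $t\in F$. Hence $x^{p-1}=1$ for all
$x\in G$, contrary to our assumption.
\end{proof}

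\begin{Thm}\label{thm:prim}
$V^0$ proves: if $p$ is a prime and $\ucp_p$ holds, there is $g\in\zg p$ such that $g^{p-1}=1$, and $r\mapsto g^r$ is a
bijection from $[p-1]$ onto~$\zg p$.
\end{Thm}
\begin{proof}
By Lemma~\ref{lem:exp}, each $x\in G$ has an order, the least $r>0$ with $x^r=1$, and this order is less than~$p$.
Division with remainder shows that it divides every~$r$ such that $x^r=1$. Let $g$ be an element of maximal
order~$s$.

We first recall the standard argument that $b^s=1$ for every $b\in G$. Suppose that the order~$s'$ of~$b$ does not
divide~$s$. Then there is a prime~$\ell$ such that the largest powers $\ell^e$ and~$\ell^{e'}$ dividing $s$ and~$s'$
satisfy $e<e'$. The elements $g^{\ell^e}$ and $b^{s'/\ell^{e'}}$ have coprime orders $s/\ell^e$ and~$\ell^{e'}$. Their
product has order $s\ell^{e'-e}>s$, which is impossible.

Now assume that some $b\in G$ is not a power of~$g$. For each $i<s$, the element $bg^i$ is then an $s$th root of unity
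other than~$1$. So is $g^j$ for $0<j<s$. Applying \eqref{eq:geom} to the inner sums, we get
\[0\sim\bigoplus_{i<s}\bigoplus_{j<s}(bg^i)^j\sim\bigoplus_{j<s}\bigoplus_{i<s}b^j(g^j)^i\sim s.\]
Since $0<s<p$, this contradicts Lemma~\ref{lem:sums}\,\ref{s:sound}.

Thus $r\mapsto g^r$ is a bijection from $[s]$ onto~$G$. In particular, $s\sim p-1$, and so $s=p-1$ by
Lemma~\ref{lem:sums}\,\ref{s:sound} again.
\end{proof}

\begin{Cor}
$\idz+\ucp(\Delta_0)$ proves Fermat's little theorem and the existence of a primitive root modulo every prime.
\end{Cor}
\begin{proof}
Both are first-order statements by Corollary~\ref{cor:idz}. The bounded $\Delta_0$-definable sets expand any model of the
theory to a model of $V^0+\ucp$.
\end{proof}

\begin{Cor}\label{cor:equiv}
$V^0$ proves that if $p$ is a prime and $\ucp_p$ holds, the following are equivalent.
\begin{enumerate}
\item Every sequence of small numbers has a sequence of partial products modulo~$p$.
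\item Every sequence of small numbers has a sequence of partial sums modulo~$p-1$.
\end{enumerate}
\end{Cor}
\begin{proof}
The least $g$ as in Theorem~\ref{thm:prim} gives a $\Sig$-definable isomorphism of $\Z/(p-1)\Z$ with~$G$. It converts
partial sums to partial products of units, and back. A sequence containing a multiple of~$p$ is handled by cutting it at
the first such term; all later partial products are~$0$.
\end{proof}

This gives a new proof of the main theorem of~\cite{imul}, without the induction of \cite[\S8]{imul}.

\begin{Cor}[Je\v r\'abek~\cite{imul}]\label{cor:imul}
$\vtc$ proves $\imul$.
\end{Cor}
\begin{proof}
$\vtc$ proves $\ucp$ and has iterated sums. The construction in Corollary~\ref{cor:equiv} is uniform in~$p$, so it can be
applied to a sequence of instances at once. Hence Theorem~\ref{thm:known}\,\ref{k:crr} applies.
\end{proof}

\section{Products with repeated factors}\label{sec:cut}

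We now combine Corollary~\ref{cor:imul} with root systems to get a common generalization of $\imul$ and
Theorem~\ref{thm:pow}.

\begin{Def}
Let $\cM\vDash V^0$. A \emph{counting cut} is an initial segment~$I$ of the small numbers of~$\cM$ that is closed under
$+$ and~$\cdot$, contains $\lh w$ for every small~$w$, and has the following property. For every $v\in I$ and every
sequence $\p{Z_u:u<N}\in\cM$ of subsets of~$[v]$, where $N$ is arbitrary, $\cM$ contains a sequence whose $u$th element is
the counting sequence of~$Z_u$ on~$[v]$. We write $\cM_I$ for the substructure consisting of~$I$ and the sets whose length
is in~$I$.
\end{Def}

The polylogarithmic cut is always a counting cut, by Theorem~\ref{thm:known}\,\ref{k:short}. The whole number sort is a
counting cut if and only if $\cM\vDash\vtc$.

Fix a counting cut~$I$. Since $\Sig$ formulas are absolute, $\cM_I\vDash\vtc$. By Corollary~\ref{cor:imul}, $\cM_I$ has
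iterated products of large integers. It therefore has division with remainder and the usual laws for iterated sums and
products~\cite{open}. All arithmetic on large numbers below is that of~$\cM_I$. By a \emph{$\tc$ function}, we mean a
function symbol of the universal conservative extension $\overline{\vtc}$ \cite[\S IX.3]{cn}, interpreted in~$\cM_I$. Such
functions can be evaluated on arbitrarily many inputs at once.

\begin{Lem}\label{lem:parallel}
Let $f$ be a $\tc$ function, $v\in I$, and $\p{Z_u:u<N}\in\cM$ a sequence of inputs of size at most~$v$. Then
$\p{f(Z_u):u<N}\in\cM$.
\end{Lem}
\begin{proof}
The $\tc$ functions are generated from the basic functions and counting by composition, and by bounded comprehension and
minimization applied to open formulas in earlier functions. We use induction on this construction. For counting, the claim
holds by definition. All values have size polynomial in~$v$, so the claim is preserved by composition. If $f(Z)$ is
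defined by comprehension or minimization from $\psi(z,Z)$, $z<t(Z)$, we apply the induction hypothesis to the terms
of~$\psi$ and the sequence of all pairs $\p{z,Z_u}$. Then we use $\Sig$-comprehension in~$\cM$.
\end{proof}

Every small number of~$\cM$, written in binary, is a large number of~$\cM_I$. The two interpretations of arithmetic on such
numbers agree, by Lemma~\ref{lem:parallel} and induction in~$\cM$. The next lemma collects the classical $p$-adic facts
that we need to lift a root system to a large prime power.

\begin{Lem}\label{lem:lift}
Let $p$ be a small prime of~$\cM$, $0<e\in I$, and $Q=p^e$. The following hold in~$\cM_I$.
\begin{enumerate}
\item\label{l:inv}
Every $X$ not divisible by~$p$ is invertible modulo~$Q$.
\item\label{l:pow}
For $U\equiv1\pmod p$ and a large number $R\ge0$, put $U^{\p R}=\sum_{j<e}\binom Rj(U-1)^j$. Then
$U^{\p R}\equiv1\pmod p$, and
\[U^{\p0}\equiv1,\qquad U^{\p1}\equiv U,\qquad U^{\p{R+S}}\equiv U^{\p R}U^{\p S}\pmod Q.\]
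\item\label{l:root}
For every short prime $\ell\ne p$, there is $R$ such that $(U^{\p R})^\ell\equiv U\pmod Q$ for all $U\equiv1\pmod p$.
\end{enumerate}
\end{Lem}
\begin{proof}
\ref{l:inv}: Let $x$ be the inverse of $X\rem p$ modulo~$p$, computed in~$\cM$. Then $x\sum_{j<e}(1-xX)^j$ is an inverse
of~$X$ modulo~$Q$.

\ref{l:pow}: We define $\binom Rj$ as the rational number $R(R-1)\cdots(R-j+1)/j!$. Vandermonde's identity
$\binom{R+S}h=\sum_{j\le h}\binom Rj\binom S{h-j}$ follows by induction on~$h$ from
$(j+1)\binom R{j+1}=(R-j)\binom Rj$. It implies that $\binom Rj$ is an integer for all $j<e$, by induction along the
prefixes of the binary expansion of~$R$. Since $Q\mid(U-1)^e$, the identity also gives the last congruence. The others are
immediate.

\ref{l:root}: Take $0<K<\ell$ such that $\ell$ divides $1+S$ for $S=KQ^2$, and put $R=(1+S)/\ell$. For $0<j<e$, we have
$j\binom Sj=S\binom{S-1}{j-1}$. Write $j=p^hj'$ with $p\nmid j'$. Then $h<e$, so $Q\mid j'\binom Sj$, and
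$Q\mid\binom Sj$ by~\ref{l:inv}. Thus $U^{\p S}\equiv1$, and $(U^{\p R})^\ell\equiv U^{\p{1+S}}\equiv U\pmod Q$
by~\ref{l:pow}.
\end{proof}

\begin{Thm}\label{thm:cut}
Let $I$ be a counting cut in $\cM\vDash V^0$, and $n,n',v\in I$. Let $\p{X_i:i<n}$, $\p{r_i:i<n}$, and $\p{m_j:j<n'}$ be
sequences in~$\cM$, where $\lh{X_i}\le v$, while $r_i$ and $m_j>0$ are arbitrary small numbers of~$\cM$. Put
$M=\prod_{j<n'}m_j$. Then $\cM$ contains an array $\p{Y_{i,s}:i<n,\ s\le r_i}$ of numbers below~$M$ such that
\[Y_{0,0}\equiv1,\qquad Y_{i,s+1}\equiv Y_{i,s}X_i,\qquad Y_{i+1,0}\equiv Y_{i,r_i}\pmod M\]
whenever the indices are in range.
\end{Thm}
\begin{proof}
Fix a sufficiently large small number~$w$ bounding all $r_i$ and~$m_j$. A \emph{power table} of~$X$ modulo~$Q$ is a
sequence $\p{P_s:s\le w}$ such that $P_0\equiv1$ and $P_{s+1}\equiv P_sX\pmod Q$. It suffices to construct power tables
$\p{P_{i,s}:s\le w}$ of all the~$X_i$ modulo~$M$, since we can then put
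\[Y_{i,s}=\Bigl(P_{i,s}\prod_{h<i}P_{h,r_h}\Bigr)\rem M.\]
The construction has a standard number of stages. Each stage applies either a $\Sig$-definable function of~$\cM$, or a
$\tc$ function to inputs whose sizes have a common bound in~$I$. By Lemma~\ref{lem:parallel}, it can be carried out for
all values of the indices at once. We describe it for a single $X=X_i$.

First consider a modulus $Q=p^e$ as in Lemma~\ref{lem:lift}, with $p\le w$. If $p\mid X$, take $P_s=X^s\rem Q$ for
$s<e$, and $P_s=0$ for $s\ge e$. Otherwise, let $y,\p{b_j:j<k}$ be the root system in $\zg p$ representing $X\rem p$ that
is given by Lemma~\ref{lem:exist}. Let $R_j$ be the exponent from Lemma~\ref{lem:lift}\,\ref{l:root} for~$\ell_j$.
Computing modulo~$Q$, put
\[B_j=b_j\bigl(yb_j^{-\ell_j}\bigr)^{\p{R_j}}.\]
Then $B_j^{\ell_j}\equiv y\pmod Q$ and $B_j\equiv b_j\pmod p$. With the exponents from~\eqref{eq:digits}, define
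\[\Phi(s)=y^{u(s)}\prod_{j<k}B_j^{u_j(s)}\rem Q\qquad(s\le w).\]
The calculation in Lemma~\ref{lem:add} gives $\Phi(0)\equiv1$ and $\Phi(s+1)\equiv\Phi(s)\Phi(1)\pmod Q$. Moreover,
$\Phi(1)\equiv X\pmod p$, so $U=X\Phi(1)^{-1}\rem Q$ is congruent to~$1$ modulo~$p$. By
Lemma~\ref{lem:lift}\,\ref{l:pow}, $P_s=\Phi(s)U^{\p s}\rem Q$ is a power table of~$X$ modulo~$Q$.

For the modulus~$M$, we factor each~$m_j$ into primes in~$\cM$. The list of all these factors, written in binary, belongs
to~$\cM_I$. Collecting equal factors there, we write $M=\prod_tQ_t$, where $Q_t=p_t^{e_t}$, $0<e_t\in I$, and the primes
$p_t\le w$ are distinct. Since $p_t\nmid M/Q_t$, Lemma~\ref{lem:lift}\,\ref{l:inv} gives a multiple $E_t$ of $M/Q_t$ such
that $E_t\equiv1\pmod{Q_t}$. We have $M\mid E_tE_{t'}$ for $t\ne t'$, and therefore
\[1-\sum_tE_t\equiv\prod_t(1-E_t)\equiv0\pmod M.\]
Let $\p{P_s^t:s\le w}$ be the power table of~$X$ modulo~$Q_t$. As $M\mid E_tQ_t$, the numbers
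$P_s=\sum_tE_tP_s^t\rem M$ form a power table of~$X$ modulo~$M$.
\end{proof}

If $I$ is the whole number sort, all $r_i=1$, and $M$ is a large enough power of~$2$, then Theorem~\ref{thm:cut} gives
the partial products required by~$\imul$. The amount of counting assumed cannot be reduced below~$n$: the partial
products of $2^{x_i}$, $x_i\in\{0,1\}$, modulo $2^{n+1}$ determine the partial sums of the~$x_i$. The theorem shows that
repetitions of a factor need no further counting. For the polylogarithmic cut, we obtain a statement with no counting
hypothesis.

\begin{Cor}
In every model of~$V^0$, the conclusion of Theorem~\ref{thm:cut} holds whenever $n$, $n'$, and~$v$ are short.
\end{Cor}

\section{Conclusion}\label{sec:concl}

Together with~\cite{imul}, our results place each of the two theorems of Hesse, Allender, and Barrington in the theory
that corresponds to its complexity class: iterated multiplication in~$\vtc$, and modular powering in~$V^0$. The
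existence of primitive roots, which connects them, needs only a counting principle.

We have not been able to remove this last assumption. It remains open whether $\idz$, or even $\idz+\Omega_1$, proves
Fermat's little theorem or the cyclicity of~$\zg p$. We also do not know whether $\ucp$ can be replaced with the
pigeonhole principle in Theorem~\ref{thm:prim}, so the cyclicity problem for the particular theories of~\cite{flt} is
not settled here. A weaker question, which Corollary~\ref{cor:idz} allows us to state, is whether $\idz$ proves that
every unit modulo~$m$ has a finite order.

\end{document}
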